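\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\DM}{\mathrm{DM}^{\mathrm{eff}}}
\newcommand{\Lm}{L_{\mathrm{mot}}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\begin{document}
\title{Equivariant cancellation in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

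\begin{abstract}
We determine when cancellation holds for the Bredon style motives of a finite group $G$ over an arbitrary field. If the characteristic divides $|G|$, then no nonzero representation sphere can be cancelled; an action of $\Z/p$ on affine $4$-space is a counterexample for all of them. On the other hand, for every $G$, cancellation holds integrally on all $G$-schemes with tame inertia. It holds without restriction after inverting either the characteristic or the equivariant affine bundles.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Voevodsky's Cancellation Theorem \cite{V} says that the Tate twist is fully faithful on effective motives over a perfect field. It is what allows motivic cohomology, defined by explicit complexes of sheaves, to be represented by a spectrum. Heller, Voineagu and {\O}stv{\ae}r \cite{HVO} built a parallel theory for smooth schemes with an action of a finite group $G$. There, cancellation concerns the map
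\begin{equation}\label{eq:can}
H^n_{GNis}(X,C_*\Z_{tr}(Y))\longrightarrow H^n_{GNis}(X\wedge T^V,C_*\Z_{tr}(Y\wedge T^V)),
\end{equation}
where $\Z_{tr}$ refers to equivariant finite correspondences and $T^V=\P(V\oplus1)/\P(V)$ is the sphere of a representation $V$. Their main theorem is that \eqref{eq:can} is bijective for $G=\Z/2$ (in the published version, for its powers as well) over a perfect field of characteristic different from $2$. It underlies the comparison with topological Bredon cohomology in \cite{HVO2}.

A standing assumption of \cite{HVO} is that $|G|$ is invertible in the base field. The definitions do not need it, and the main subject of this paper is what happens when it is dropped. Let $k$ be any field and $G$ any finite group. Call a $G$-scheme \emph{tame} if the order of each of its inertia groups is invertible in $k$.

\begin{theorem}\label{thm:A}
Let $V\neq0$ be a finite dimensional representation and $B$ a smooth $G$-scheme. The following are equivalent.
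\begin{enumerate}
\item The $G$-scheme $B$ is tame.
\item The map \eqref{eq:can} is bijective for all $n$, all smooth $G$-schemes $Y$, and all smooth $G$-schemes $X$ which admit an equivariant map to $B$.
\end{enumerate}
In particular, \eqref{eq:can} is bijective for all $n$, $X$ and $Y$ if and only if $\ch(k)$ does not divide $|G|$.
\end{theorem}

The necessity of tameness comes from a single example.

\begin{theorem}\label{thm:B}
Let $\ch(k)=p>0$ and $G=\Z/p$. Let a generator act on $Y=\A^1$ by $t\mapsto t+1$, and on $X=\A^4$ by
$$
(x,y,z,w)\longmapsto(x,\,y,\,z,\,w+z^2-xyz-x^5-y^5).
$$
Then $H^3_{GNis}(X,C_*\Z_{tr}(Y))=0$, while for every representation $V\neq0$
$$
H^3_{GNis}(X\wedge T^V,C_*\Z_{tr}(Y\wedge T^V))\neq0.
$$
The same is true of the corresponding groups of morphisms of effective motives.
\end{theorem}

For the category $\DM_G(k,R)$ of effective equivariant motives with coefficients in a commutative ring $R$, we obtain a complete classification, together with a form of the theorem which needs no hypothesis.

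\begin{theorem}\label{thm:C}
Let $V\ne0$ be a finite dimensional representation.
\begin{enumerate}
\item The functor $-\otimes T^V$ is fully faithful on $\DM_G(k,R)$ if and only if $\ch(k)$ does not divide $|G|$ or is invertible in $R$.
\item If $\ch(k)$ divides $|G|$ and $R=\Z$, it is neither full nor faithful.
\item For all $k$ and $G$, it is fully faithful on the localization of $\DM_G(k,\Z)$ at the torsors under equivariant vector bundles.
\end{enumerate}
\end{theorem}

The localization in (3) imposes the form of homotopy invariance used by Hoyois \cite{Ho}; it changes nothing when $|G|$ is invertible in $k$. We do not decide cancellation for every individual pair $X,Y$ with $X$ not tame. For these, Theorem \ref{thm:tame} shows that the defect in $\DM_G(k,\Z)$ is killed by the $p$-part of $|G|$, where $p=\ch(k)$.

The counterexample exists because the fixed locus of a wild action on a smooth variety can be singular. We show that the motive of $Y$ computes the Nisnevich cohomology of fixed loci with coefficients in $\Z/p$. We then show that classes in this cohomology descend along a blow-up once they are multiplied by $T^V$. Before multiplication they need not descend, as one sees on a normal surface whose resolution contains a loop of curves. Surfaces of this kind were used by Ayoub \cite{A} to disprove Morel's connectivity conjecture over a general base.

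The positive results need a local study of presheaves with equivariant transfers. Restriction to the generic orbit is not injective for these (see \cite[Remark 6.3]{HRO}), so other orbits have to be used as well. For $G=\Z/2$, Bachmann \cite{B2} obtained a vanishing criterion of this type from an equivariant Gabber presentation lemma. By work of Belfiori \cite{Be}, that lemma fails for most abelian groups. We use instead an equivariant Noether normalization, and we do not use the equivariant triples of \cite{HVO}. Even when $k$ is perfect, our argument needs homotopy invariance of cohomology over imperfect fields. This is due to Suslin \cite{S} after inverting the characteristic and to Druzhinin \cite{D} in general; a proof is included for completeness. The two remaining inputs are Voevodsky's operators $\rho_n$, applied to invariant cycles as in \cite{HVO}, and Bachmann's motivic Guillou--May theorem \cite{B1}.

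The paper is arranged as follows. Section \ref{sec:mot} fixes the categories in which we work. Section \ref{sec:local} treats the local geometry of tame actions and proves the vanishing criterion. Homotopy invariance is the subject of Section \ref{sec:hi}, and cancellation on tame schemes is proved in Section \ref{sec:can}. Section \ref{sec:wild} contains the counterexample and completes the proofs of the three theorems above.

\textbf{Notations and conventions.} Smooth schemes are separated and of finite type, and $G\Sm/k$ is the category of smooth $G$-schemes. A representation and its affine space are denoted by the same letter. For $x\in X$, the set-theoretic stabilizer is $G_x$ and the inertia group is $I_x=\ker(G_x\to\mathrm{Aut}\,k(x))$. Any $G$-scheme which maps to a tame one is tame. Unless an action is specified, $\A^d$, $\P^d$ and $\G_m$ carry the trivial one. Presheaves are extended to essentially smooth schemes by taking colimits.

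\section{Equivariant motives}\label{sec:mot}

\subsection{Complexes with transfers}
The category $G\Cor_k$ has the smooth $G$-schemes as objects and the groups $\Cor_k(X,Y)^G$ as morphisms. A presheaf with equivariant transfers is an additive presheaf on it, and $\Z_{tr}(Y)$ is the one represented by $Y$. We use the following facts from \cite[\S\S3--4]{HVO}, whose proofs do not involve the characteristic; see also \cite{HKO}.

The equivariant Nisnevich topology comes from a complete, regular and bounded cd-structure, and $X$ has cohomological dimension at most $\dim X$. The \emph{henselian orbits} $G\times^{G_x}\spec\OO^h_{X,x}$ form a conservative family of points. The functor $\Z_{tr}$ turns the \v{C}ech nerve of a cover into a resolution of sheaves, and sheafification and cohomology preserve transfers.

We regard complexes of presheaves with equivariant transfers as objects of the derived $\infty$-category. Then $\DM_G=\DM_G(k,\Z)$ is the full subcategory of complexes which are homotopy invariant and satisfy descent. Descent is equivalent to the Mayer--Vietoris property for distinguished squares, which is preserved by colimits. The localization functor is therefore
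$$
\Lm K=C_*R\Gamma_{GNis}(-,K),\qquad\text{where } C_*K=K(-\times\Delta^\bullet).
$$
The motives $M(X)=\Lm\Z_{tr}(X)$ are compact generators, $M(X)\otimes M(Y)=M(X\times Y)$, and $\Hom(M(X),K[n])=H^nK(X)$ for $K\in\DM_G$.

We also write $T^V$ for $\Z_{tr}(\P(V\oplus1))/\Z_{tr}(\P(V))$ and for its motive, and $T^r$ when $V=k^r$ is trivial. Of the two maps
\begin{equation}\label{eq:models}
\Z_{tr}(V)/\Z_{tr}(V-0)\longrightarrow\Z_{tr}(\P(V\oplus1))/\Z_{tr}(\P(V\oplus1)-0)\longleftarrow T^V,
\end{equation}
the first becomes invertible after sheafification and the second after applying $C_*$. Cohomology of $X\wedge T^V$ means relative cohomology of the pair $(X\times\P(V\oplus1),X\times\P(V))$. The transformation $C_*\to\Lm$ maps \eqref{eq:can} to
\begin{equation}\label{eq:canDM}
\Hom(M(X),M(Y)[n])\longrightarrow\Hom(M(X)\otimes T^V,M(Y)\otimes T^V[n]).
\end{equation}

For a subgroup $H$, put $(\res K)(X)=K(G\times^HX)$. This functor commutes with $C_*$ and with hypercohomology, and it takes $\Z_{tr}(Y)$ to $\Z_{tr}(Y)$. Its left adjoint $\ind$ takes $M(X)$ to $M(G\times^HX)$.

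\subsection{$G$-fields}\label{sub:fields}
A \emph{$G$-field} is the scheme $\xi$ of generic points of a smooth $G$-scheme whose components are permuted transitively. The ring $E=\OO(\xi)^G$ is a field. For a complex $K$ with equivariant transfers, put
$$
K_\xi(U)=K(\xi\times_EU),\qquad U\in\Sm/E.
$$
Correspondences over $E$ spread out to a model of $E$, so $K_\xi$ has transfers over $E$. The functor $K\mapsto K_\xi$ commutes with $C_*$. It also commutes with hypercohomology, because $\xi\times_E-$ preserves distinguished squares and takes henselian local schemes to henselian orbits. Hence it commutes with $\Lm$.

\section{Tame actions}\label{sec:local}
The aim of this section is Theorem \ref{thm:van}, which reduces local questions on tame schemes to $G$-fields.

\subsection{Linear models}
Let $I\subseteq G$ be a normal subgroup whose order is invertible in $k$. Consider the central idempotent $e=|I|^{-1}\sum_{g\in I}g$ and the representations
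\begin{equation}\label{eq:W}
N=(1-e)k[G],\qquad W=k^d\oplus N^m .
\end{equation}
Thus $W^I=k^d$, with trivial action of $G$.

\begin{lemma}\label{lem:model}
Let $x$ be a point of a smooth $G$-scheme $X$ with $G_x=G$ and $I_x=I$. Put $S=\spec\OO^h_{X,x}$ and $d=\dim S^I$. There are a $G$-field $\spec L$ with inertia group $I$, an integer $m$, and a $G$-stable closed point $y\in\A^d_L\subseteq W_L$, purely inseparable over $L$, such that $S$ is an equivariant retract of the henselization of $W_L$ at $y$.
\end{lemma}
\begin{proof}
Since $|I|$ is invertible, there is $a\in k(x)$ with $\sum_gga=1$. Lifting $a$ and dividing by an invariant unit gives such an element in $\OO(S)$, and hence in $\OO(S^I)$. Averaging with it shows that invariants are exact on equivariant modules over either ring. In particular, an equivariant surjection which has a linear section has an equivariant one.

We may assume that $X$ is affine. The scheme $X^I$ is smooth and $G/I$ acts freely on it near $x$. We can therefore choose $G$-invariant \'etale coordinates $t_1,\dots,t_{r+d}$ on $X^I$ at $x$. Order them so that $t_1,\dots,t_r$ is a transcendence basis of $k(x)/k$. Let $L$ be the separable closure of $k(t_1,\dots,t_r)$ in $k(x)$. By Hensel's lemma it embeds equivariantly in $\OO(S^I)$. The other coordinates give a pro-\'etale map $S^I\to\A^d_L$, taking $x$ to a point $y$. The extension $k(x)/k(y)$ is separable and purely inseparable, so $S^I$ is the henselization of $\A^d_L$ at $y$.

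Lift the $t_i$ to $\OO(S)^G$. By Hensel's lemma they determine an equivariant retraction $S\to S^I$. Let $J$ be the ideal of $S^I$. An equivariant $\OO(S^I)$-linear section of $J\to J/J^2$ identifies $S$ with the henselization at $x$ of the normal bundle of $S^I$. This bundle is killed by $e$. It is therefore a quotient, and hence a summand, of $S^I\times N^m$ for some $m$.
\end{proof}

\subsection{Noether normalization}

\begin{proposition}\label{prop:noether}
Let $W$ be as in \eqref{eq:W} and let $\spec L$ be a $G$-field. Let $v:U\to W_L$ be an equivariant \'etale map with $U$ affine, and let $x\in U$ be a $G$-stable closed point. If $\ch(k)=0$, assume that $v(x)=0$. After shrinking $U$ around $x$, there is a finite equivariant $L$-morphism $s:U\to W_L$ which is \'etale at $x$.
\end{proposition}
\begin{proof}
Let $\overline U\supseteq U$ be the normalization of $W_L$ in the generic points of $U$. Choose $h\in\OO(\overline U)$ which vanishes on $\overline U-U$ and is congruent to $1$ modulo $\mathfrak m_x^2$. Replacing $h$ by the product of its translates, we may assume that it is invariant. Replace $U$ by $\{h\ne0\}$ and put $w=1/h$. An integral equation for $h$ gives a relation $P(v,w)=0$ on $U$, where
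$$
P(v,w)=1+a_1(v)w+\dots+a_D(v)w^D .
$$
Allowing some $a_i$ to be zero, we may assume that all $a_i$ have degree at most $D$.

Let $\ell=\ch(k)$ if this is positive, and otherwise let $\ell$ be a prime not dividing $|I|$. Let $q>2D$ be a power of $\ell$. The space $W$ is the image of an equivariant projector on the permutation representation $k^d\oplus k[G]^m$, and this projector is defined over $\Z_{(\ell)}$. Let $\phi:W\to W$ raise all coordinates to the $q$th power and then project. It is equivariant and homogeneous of degree $q$. We claim that
\begin{enumerate}
\item[(i)] the only zero of $\phi$ is the origin, and
\item[(ii)] $\phi-\id$ is \'etale at each of its finitely many zeros.
\end{enumerate}
In characteristic $\ell$ both are clear, since $\phi$ is a power of Frobenius. They pass from the closed to the generic point of $\spec\Z_{(\ell)}$: the first because $\P(W)$ is proper, and the second because the zero scheme of $\phi-\id$ is then finite over $\Z_{(\ell)}$.

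Define
$$
s=\phi(v)-w^{q-1}v .
$$
The differential of $\phi$ vanishes at $v(x)$, so $ds=-dv$ at $x$, and $s$ is \'etale there.

As $s$ is affine, it remains to check the valuative criterion of properness. Take a point of $U$ with values in an algebraically closed field, with a valuation $|\cdot|$ trivial on $L$. Use the maximum norm on $W$, and suppose that $|s|\le1$. Since $\overline U$ is finite over $W_L$, we must show that $|v|\le1$ and $|w|\le1$. By (i) we have $|\phi(v)|=|v|^q$, so the second inequality implies the first.

Suppose that $|w|>1$, and put $v'=v/w$. Then $|\phi(v')-v'|\le|w|^{-q}$. Hence $|v'|\le1$, and $v'$ has the same reduction as a zero $\epsilon\in W(\overline k)$ of $\phi-\id$. By (ii),
$$
|v'-\epsilon|=|\phi(v')-v'|\le|w|^{-q}.
$$
It follows that $|a_i(v)-a_i(w\epsilon)|\le|w|^{D-q}$ for all $i$, and so
$$
|P(w\epsilon,w)|=|P(w\epsilon,w)-P(v,w)|\le|w|^{2D-q}<1 .
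$$
But $P(t\epsilon,t)\in\overline L[t]$ has constant term $1$, so it is nonzero. Its value at $w$ therefore has absolute value at least $1$. This is a contradiction.
\end{proof}

\subsection{A vanishing criterion}

\begin{theorem}\label{thm:van}
Let $F$ be a homotopy invariant presheaf with equivariant transfers which vanishes on all $G$-fields. Then $F$ vanishes on all tame henselian orbits.
\end{theorem}
\begin{proof}
We treat all groups at once. Restricting to $G_x$, it suffices to consider $S$ as in Lemma \ref{lem:model}. We argue by lexicographic induction on $(|I|,d)$. By that lemma we may assume that $S$ is the henselization of $W_L$ at $y$. In characteristic zero the coordinates of $y$ lie in $L^G$, and we translate $y$ to the origin.

Represent an element of $F(S)$ by $\alpha\in F(U)$, where $(U,x)$ is an affine equivariant Nisnevich neighborhood of $y$. Points outside $U^I$ have smaller inertia, and at nonclosed points of $U^I$ the invariant $d$ is smaller. So the germ of $\alpha$ vanishes at every nonclosed point of $U$. If the germ vanishes at $u$, then it vanishes on a dense open subset of the closure of $Gu$, since a Nisnevich neighborhood of $Gu$ has an equivariant section over such a subset. Thus only finitely many closed points carry a nonzero germ. Shrinking $U$, we may assume that the germ vanishes at every point other than $x$.

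Choose $s:U\to W_L$ as in Proposition \ref{prop:noether}. It is finite and flat, so its transpose is an equivariant correspondence. Scalar multiplication contracts $W$, so the transfer of $\alpha$ lies in $F(W_L)=F(\spec L)=0$.

Since $k(x)/L$ is purely inseparable and $s$ is \'etale at $x$, the map $s$ identifies $S$ with the henselization of $W_L$ at $s(x)$. The pullback of $U$ to this henselization is the disjoint union of $S$ and the henselian orbits of the other points of the fiber. As $\alpha$ vanishes on the latter, the germ of its transfer is $\alpha|_S$. Hence $\alpha|_S=0$.
\end{proof}

\begin{corollary}\label{cor:van}
Let $K$ be a homotopy invariant complex with equivariant transfers which is acyclic on all $G$-fields. Then $R\Gamma_{GNis}(X,K)=0$ for every tame $X$.
\end{corollary}
\begin{proof}
Apply the theorem to the cohomology presheaves of $K$.
\end{proof}

\section{Homotopy invariance of cohomology}\label{sec:hi}

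\subsection{The trivial group}
Let $E$ be any field and $F$ a homotopy invariant presheaf with transfers on $\Sm/E$. The following results of Voevodsky do not require $E$ to be perfect.
\begin{enumerate}
\item[(V1)] The sheaf $F_{Nis}$ is homotopy invariant and its cohomology presheaves have transfers. The map $F(\G_m)\to F(\spec E(t))$ is injective. See \cite[Lectures 11, 13 and 22]{MVW}.
\item[(V2)] Let $S$ be smooth and affine, and let $Z\subseteq\A^1_S$ be defined by a nonconstant monic polynomial $g$. Let $U\to\A^1_S$ be affine and \'etale, an isomorphism over $Z$, and finite over $\A^1_S-Z$. Then $F(\A^1_S-Z)\oplus F(U)\to F(U-Z)$ is onto.
\end{enumerate}
The second is \cite[Theorem 21.6]{MVW} for the split standard triple $(\P^1_S,\infty,Z)$, covered by the normalization of $\P^1_S$ in $U$. The affine neighborhoods required there are the complement of $\{g=1\}$ and its preimage.

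\begin{theorem}[Voevodsky, Druzhinin \cite{D}]\label{thm:shi}
The presheaves $H^n_{Nis}(-,F_{Nis})$ are homotopy invariant.
\end{theorem}
\begin{proof}
For perfect $E$ this is \cite[Theorem 24.1]{MVW}, so we may assume that $E$ is infinite. We use induction on $n$, for all $E$ and $F$ at once, starting from (V1). Let $n\geq1$, omit the coefficients, and write
$$
H^n(X\times\A^1)=H^n(X)\oplus\mathcal N(X).
$$
By induction, $\mathcal N$ is the lowest cohomology presheaf of a complex which satisfies descent. It is therefore a Nisnevich sheaf.

We first show that $H^n(\A^m)=0$, by induction on $m$. Let $m\geq1$ and $\alpha\in H^n(\A^m)$, and choose an affine Nisnevich cover on which $\alpha$ vanishes. Outside some hypersurface $Z$ the cover is finite and has a section. After a linear change of coordinates, $Z$ is defined by a polynomial which is monic in the last variable. Since $Z$ is finite over $\A^{m-1}$, each point of $\A^{m-1}$ has an affine Nisnevich neighborhood $S$ such that the cover has a section over $Z_S$. The preimage of $Z_S$ is the disjoint union of this section and a Cartier divisor. Removing the divisor leaves an affine scheme $U\to\A^1_S$ as in (V2).

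The class $\alpha$ vanishes on $U$ and on $\A^1_S-Z_S$. Its restriction to $\A^1_S$ is thus the Mayer--Vietoris boundary of a class in $H^{n-1}(U-Z_S)$. This boundary is zero by (V2), applied to the presheaf $H^{n-1}$. So the component of $\alpha$ in $\mathcal N(\A^{m-1})$ is locally zero, hence zero. The other component vanishes by induction.

We now show that the stalk of $\mathcal N$ at a point $x\in X$ vanishes, by induction on $c=\dim\OO_{X,x}$. Some subset of a system of \'etale coordinates is a transcendence basis of $E(x)$. Adjoining it to $E$, we may assume that $x$ is closed. If $c=0$, the first step over the field $E(x)$ gives the claim. If $c>0$, Gabber's lemma \cite[Theorem 3.1.1]{CHK} provides an \'etale map from a neighborhood of $x$ to $\A^c$ with trivial residue extension at $x$. So we may assume that $X=\A^c$.

A germ at $x$ is defined on a Nisnevich neighborhood $(U,x)$ having no other point over $x$. By induction it vanishes on the punctured spectrum of $\OO_{U,x}$, and hence on $U-x$ after shrinking $U$. It then glues with the zero section on $\A^c-x$ to an element of $\mathcal N(\A^c)\subseteq H^n(\A^{c+1})=0$.
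\end{proof}

\subsection{Arbitrary groups}

\begin{theorem}\label{thm:hi}
Let $K$ be a complex with equivariant transfers.
\begin{enumerate}
\item The map $C_*K\to\Lm K$ is a quasi-isomorphism on $\xi$ and on $\xi\times\G_m$, for every $G$-field $\xi$.
\item If $X$ is tame, then $H^n_{GNis}(X,C_*K)\cong\Hom(M(X),\Lm K[n])$.
\end{enumerate}
In particular, \eqref{eq:can} and \eqref{eq:canDM} agree when $X$ is tame.
\end{theorem}
\begin{proof}
The cohomology presheaves of $C_*K_\xi$ are homotopy invariant. By Theorem \ref{thm:shi} and the hypercohomology spectral sequence, $R\Gamma_{Nis}(-,C_*K_\xi)$ is homotopy invariant, so it equals $\Lm(K_\xi)=(\Lm K)_\xi$. Evaluation at $\spec E$ proves (1) for $\xi$.

Let $F$ be a cohomology presheaf of the cone of $C_*K\to\Lm K$. It is homotopy invariant, and we have just seen that it vanishes on all $G$-fields. By (V1), $F(\xi\times\G_m)$ injects into $F(\xi\times_E\spec E(t))=0$. This completes (1). Part (2) is Corollary \ref{cor:van} for the same cone.
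\end{proof}

\section{Cancellation for tame actions}\label{sec:can}
For $K\in\DM_G$, define the \emph{defect}
$$
\delta_V(K)=\cone\big(K\to\underline{\Hom}(T^V,K\otimes T^V)\big)\in\DM_G .
$$
The maps \eqref{eq:canDM} are bijective for all $n$ exactly when $\delta_V(M(Y))(X)=0$. The functor $\delta_V$ commutes with colimits and with restriction to subgroups.

\subsection{Trivial representations}
Let $\mathcal I$ be the identity of $\G_m$ minus the constant map with value $1$. The following is Voevodsky's argument, in the form used for $\Z/2$ in \cite[\S9]{HVO}.

\begin{lemma}\label{lem:rho}
For all smooth $G$-schemes $X$ and $Y$, the map $\mathcal W\mapsto\mathcal W\otimes\mathcal I$ is a quasi-isomorphism
$$
C_*\Z_{tr}(Y)(X)\longrightarrow C_*\Z_{tr}(Y\wedge\G_m)(X\wedge\G_m).
$$
\end{lemma}
\begin{proof}
We recall from \cite[\S4]{V} that a correspondence $\mathcal V$ from $X\times\G_m$ to $Y\times\G_m$ determines $\rho_n(\mathcal V)\in\Cor_k(X,Y)$ for all large $n$. It is the projection of the intersection of $\mathcal V$ with the divisor of $(t_1^{n+1}-1)/(t_1^{n+1}-t_2)$, where $t_1,t_2$ are the coordinates on the two copies of $\G_m$. The operator $\rho_n$ is additive, commutes with pullback in $X$ and with external products by morphisms, and satisfies $\rho_n(\mathcal W\otimes\mathcal I)=\mathcal W$. Moreover, the switch of $\G_m\wedge\G_m$ is $\A^1$-homotopic to $-\id$. Since $t_1$ and $t_2$ are invariant, $\rho_n$ preserves invariant correspondences.

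If $\mathcal W\otimes\mathcal I=\partial\mathcal V$, then $\mathcal W=\partial\rho_n(\mathcal V)$ for large $n$. This gives injectivity on homology. If $\mathcal V$ is a cycle of the target, then $\mathcal V\otimes\mathcal I$ is homologous to its conjugate by the switch. Apply $\rho_n$ in the last factor to a bounding chain, with $n$ large. This shows that $\mathcal V$ is homologous to $\rho_n(\mathcal V)\otimes\mathcal I$.
\end{proof}

\begin{proposition}\label{prop:triv}
If $V$ is trivial, then $\delta_V(K)$ vanishes on tame schemes for all $K$.
\end{proposition}
\begin{proof}
Since $X\times\P^1$ is tame when $X$ is, it suffices to treat $V=k$. We may take $K=M(Y)$, and replace $T^1$ by its shift, the reduced motive of $\G_m$. By Theorem \ref{thm:hi}(1), the value of $\delta_V(K)$ on a $G$-field is then the cone of the map in Lemma \ref{lem:rho}, so it is zero. Now apply Corollary \ref{cor:van}.
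\end{proof}

\subsection{Arbitrary representations}
We need the following consequence of \cite[Theorem 1.1]{B1}. \emph{If $|G|$ is invertible in $k$, then inverting $T^1$ in the symmetric monoidal $\infty$-category of motivic $G$-spaces with finite \'etale transfers makes every $T^V$ invertible.}

An \emph{affine bundle} is a torsor under an equivariant vector bundle. Over a tame henselian orbit it has an equivariant section, by the averaging in the proof of Lemma \ref{lem:model}. Thus an affine bundle over a tame scheme is locally a vector bundle, and it induces an isomorphism in $\DM_G$.

\begin{theorem}\label{thm:tame}
Let $V$ be a representation, $K\in\DM_G$, and $X$ a smooth $G$-scheme.
\begin{enumerate}
\item If $X$ is tame, then $\delta_V(K)(X)=0$.
\item If $\ch(k)=p>0$, the cohomology of $\delta_V(K)(X)$ is killed by the $p$-part of $|G|$.
\end{enumerate}
\end{theorem}
\begin{proof}
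We may take $K=M(Y)$. Suppose first that $|G|$ is invertible in $k$. Then $-\otimes T^1$ is fully faithful by Proposition \ref{prop:triv}. Since $T^1$ is compact and the cyclic permutation of $T^3$ is the identity, the functor $\DM_G\to\DM_G[(T^1)^{-1}]$ is fully faithful. Taking the cycle of a finite \'etale span gives a symmetric monoidal, colimit preserving functor from motivic $G$-spaces with finite \'etale transfers to $\DM_G$. By Bachmann's theorem, $T^V$ is invertible in $\DM_G[(T^1)^{-1}]$. Hence $\delta_V=0$.

Suppose next that $G$ is arbitrary and acts freely on $X$. The bundle $X\times V$ is then locally trivial as an equivariant bundle, and by descent we may assume that it is trivial, of rank $r$. On schemes over $X$, a trivialization identifies $-\wedge T^V$ with $-\wedge T^r$ and $\Z_{tr}(Y\wedge T^V)$ with $\Z_{tr}(Y\wedge T^r)$, compatibly with the cancellation maps. The values of $\Lm$ on schemes over $X$ depend only on the restriction of the presheaf to such schemes. Hence $\delta_V(K)(X)\cong\delta_{k^r}(K)(X)$, which is zero by Proposition \ref{prop:triv}.

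In general, let $H\subseteq G$ be a subgroup. The projection $G/H\times X\to X$ composed with its transpose is multiplication by $[G:H]$. So the cohomology of $\delta_V(K)(X)$ is killed by $[G:H]$ whenever $\delta_V(\res K)(X)=0$. By the first case this applies to all subgroups of order prime to $p$. The greatest common divisor of their indices is the $p$-part of $|G|$, which proves (2). If $X$ is tame, a Sylow $p$-subgroup acts freely on it. By the second case the cohomology is then also killed by an integer prime to $p$, which proves (1).
\end{proof}

\section{Wild actions}\label{sec:wild}
Until Section \ref{sub:proofs} we assume that $\ch(k)=p>0$ and $G=\Z/p$. We write $\Lambda$ for the coefficient group $\Z/p$, and $Y$ for $\A^1$ with the translation action. We fix a representation $V$ of dimension $r>0$ and put $\P=\P(V\oplus1)$.

\subsection{Cohomology of fixed loci}
On a normal scheme the constant Nisnevich sheaf $\Lambda$ has no higher cohomology. If $\nu:Z'\to Z$ is finite and is an isomorphism outside a closed subset $D$, then
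\begin{equation}\label{eq:fin}
0\to\Lambda_Z\to\nu_*\Lambda_{Z'}\oplus\Lambda_D\to\nu_*\Lambda_{\nu^{-1}D}\to0
\end{equation}
is exact, as one sees on stalks. By normalization and induction on dimension, it follows that $H^*_{Nis}(-,\Lambda)$ is homotopy invariant on all schemes of finite type over $k$.

Define a sheaf on $G\Sm/k$ by
$$
\Phi(X)=H^0(X^G,\Lambda).
$$
Let $U_2\subseteq U_1$ be invariant open subsets of $X$, and put $A=U_1-U_2$. On smooth $G$-schemes over $X$ we have the sheaves $\Z_A=\Z(U_1)/\Z(U_2)$ and $\Phi_A=\Phi\otimes\Z_A$, where $\Z(-)$ is the free abelian sheaf. They depend only on $A$. Writing $\Lambda_{A^G}$ for the extension by zero, we have
\begin{equation}\label{eq:fix}
H^n_{GNis}(X,\Phi_A)=H^n_{Nis}(X^G,\Lambda_{A^G}).
\end{equation}
Indeed, $(-)^G$ preserves distinguished squares, so the complex computing the right side satisfies descent. It has the same stalks as $\Phi_A$, because the fixed locus of a henselian orbit is empty or henselian local.

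\begin{proposition}\label{prop:phi}
The cone of the degree map $C_*\Z_{tr}(Y)\to\Z$ is locally quasi-isomorphic to $\Phi$. There is a triangle
$$
M(Y)\longrightarrow\Z\xrightarrow{\ u\ }\Phi\longrightarrow M(Y)[1]
$$
in $\DM_G$, and for every smooth $G$-scheme $X$,
$$
H^3_{GNis}(X,C_*\Z_{tr}(Y))=\Hom(M(X),M(Y)[3])=H^2_{Nis}(X^G,\Lambda).
$$
\end{proposition}
\begin{proof}
We adapt the computation of the Suslin homology of curves in \cite{SV}. A section of $\Z_{tr}(Y)$ of degree zero is the divisor of a unique function $f/g$, where $f$ and $g$ are invariant monic polynomials of equal degree. The formula $(\lambda f+(1-\lambda)g)/g$ gives a natural $\A^1$-contraction of this presheaf of sets. So $C_*$ of the degree zero part is acyclic. The image $J\subseteq\Z$ of the degree map is homotopy invariant, being a subpresheaf of $\Z$. Hence $C_*\Z_{tr}(Y)\simeq J$.

A free henselian orbit maps to $Y$, by the additive form of Hilbert's Theorem 90, so $J=\Z$ on it. Over a fixed geometric point, an invariant zero cycle on $Y$ has degree divisible by $p$, and the orbit $\mathbb F_p\subseteq Y$ has degree $p$. So $J=p\Z$ on the other henselian orbits, and $\Z/J$ sheafifies to $\Phi$.

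The sheaf $\Z$ has no higher cohomology on smooth $G$-schemes, since it turns distinguished squares into short exact sequences. The cohomology of $\Phi$ is homotopy invariant by \eqref{eq:fix}. Thus the hypercohomology of $C_*\Z_{tr}(Y)$ is homotopy invariant, so it computes $M(Y)$. The remaining assertions follow.
\end{proof}

\subsection{Descent after suspension}
Put
$$
\mathcal K=\cone\big(C_*\Z_{tr}(Y\wedge T^V)\to C_*T^V\big),
$$
so that $\Lm\mathcal K=\Phi\otimes T^V$. We use the same letter for a class in $H^n_{GNis}(X\wedge T^V,\mathcal K)$ and for the morphism $M(X)\otimes T^V\to\Phi\otimes T^V[n]$ which it defines.

\begin{proposition}\label{prop:descent}
Let $\pi:\widetilde X\to X$ be a map of smooth $G$-schemes which is an isomorphism over an invariant open subset $U$. Let $\overline g:\widetilde X\to\P$ be an equivariant map such that $\overline g(U)\subseteq V$ and $(\pi,\overline g):\widetilde X\to X\times\P$ is a closed immersion. If $\beta\in H^n_{GNis}(\widetilde X,\Phi)$ lifts to $H^n_{GNis}(\widetilde X,\Phi_U)$, then there is $\gamma\in H^n_{GNis}(X\wedge T^V,\mathcal K)$ such that
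$$
\pi^*\gamma=\beta\otimes T^V\quad\text{in }\DM_G .
$$
\end{proposition}
\begin{proof}
We omit the topology from the notation. Consider the flat sheaf $\tau=\Z(V)/\Z(V-0)$. Products of correspondences, \eqref{eq:models} and Proposition \ref{prop:phi} give a map $\Phi\otimes\tau\to\mathcal K$ in the derived category of sheaves.

Consider first any triple $(X,U,g)$, where $U\subseteq X$ is an invariant open subset and $g:U\to V$ is equivariant. Let $\Gamma\subseteq X\times\P$ be the graph of $g$. The map $(a,v)\mapsto v-g(a)$ is a section of $\tau$ over $U\times V$ which vanishes off $\Gamma$. It defines a morphism $\Z_\Gamma\to\tau$ over $X\times\P$, and hence a morphism $\Phi_\Gamma\to\mathcal K$. As $\Phi_\Gamma$ is zero over $X\times\P(V)$, we obtain
$$
c_g:H^n(X\times\P,\Phi_\Gamma)\longrightarrow H^n(X\wedge T^V,\mathcal K).
$$
Since $\Gamma$ is closed in $U\times\P$, we also have
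$$
b_g:H^n(X,\Phi_U)\longrightarrow H^n(X\times\P,\Phi_{U\times\P})\longrightarrow H^n(X\times\P,\Phi_\Gamma).
$$
Both maps commute with pullback of triples.

Let $\beta'\in H^n(X,\Phi_U)$ have image $\beta\in H^n(X,\Phi)$. We claim that
\begin{equation}\label{eq:cb}
c_gb_g(\beta')=\beta\otimes T^V\quad\text{in }\DM_G .
\end{equation}
Applying homotopy invariance to the triple $(X\times\A^1,U\times\A^1,\lambda g)$, we may assume that $g=0$. The composite $\Z_{U\times\P}\to\Z_\Gamma\to\tau$ is then given by the section of $\tau$ over $\P$ which is the identity on $V$ and zero on $\P-0$. By \eqref{eq:models} this section represents the identity of $T^V$. The left side of \eqref{eq:cb} is its product with $\beta$, as claimed.

Return to the situation of the proposition, with $g=\overline g|_U$. We have the triples $(X,U,g)$ and $(\widetilde X,U,g)$, with graphs $\Gamma$ and $\widetilde\Gamma$. The closed immersions $i=(\pi,\overline g)$ and $j=(\id,\overline g)$ carry $U$ onto these graphs. By \eqref{eq:fix} they induce isomorphisms
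$$
H^n(X\times\P,\Phi_\Gamma)\xrightarrow{\ i^*\ }H^n(\widetilde X,\Phi_U)\xleftarrow{\ j^*\ }H^n(\widetilde X\times\P,\Phi_{\widetilde\Gamma}).
$$
Choose a lift $\beta'$ of $\beta$, and write $\beta'=i^*\alpha$. We have $j^*(\pi\times\id)^*\alpha=\beta'=j^*b_g(\beta')$, and so $(\pi\times\id)^*\alpha=b_g(\beta')$. By \eqref{eq:cb} on $\widetilde X$, the class $\gamma=c_g(\alpha)$ has the required property.
\end{proof}

\subsection{Detecting suspended classes}
We regard nonequivariant motives $Q\in\DM(k)$ as objects of $\DM_G$ by means of the trivial action. The right adjoint of this functor is $K\mapsto K^G:=K_{\spec k}$, in the notation of Section \ref{sub:fields}. We have $\Phi^G=\Lambda$, so $\Hom(Q,\Phi)=\Hom(Q,\Lambda)$. We use cancellation in $\DM(k)$ freely; it is Theorem \ref{thm:tame} for the trivial group. Thus, on forgetting the action, a morphism $Q\otimes T^V\to T^V$ has an \emph{underlying class} in $\Hom(Q,\Z)$.

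\begin{lemma}\label{lem:detect}
There are homomorphisms
$$
\chi:\Hom(Q\otimes T^V,\Phi\otimes T^V)\longrightarrow\Hom(Q,\Lambda),
$$
natural in $Q\in\DM(k)$, with the following properties.
\begin{enumerate}
\item For $\eta:Q\otimes T^V\to T^V$, the class $\chi((u\otimes T^V)\circ\eta)$ is the underlying class of $\eta$ modulo $p$.
\item For $\beta:Q\to\Phi$, we have $\chi(\beta\otimes T^V)=\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose coordinates $v_1,\dots,v_r$ on $V$ in which the action is unipotent and triangular. Their norms $\prod_ggv_i$ define an invariant finite map $\psi:V\to\A^r$ of degree $p^r$, whose only zero is the origin. Its transpose defines $\theta:T^r\to T^V$ in $\DM_G$, and $\psi\theta=p^r$. Nonequivariantly, the linear homotopy from $\psi$ to $(v_1^p,\dots,v_r^p)$ has no zeros outside the origin, so $\psi$ acts on $T^r$ by $p^r$. Since $\mathrm{End}(T^r)=\Z$, the underlying map of $\theta$ is the identity.

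The inclusion of invariant cycles into all cycles gives a map $\omega:(T^V)^G\to T^r$. We claim that its composite with $(M(Y)\otimes T^V)^G\to(T^V)^G$ is divisible by $p$. For a free quasi-projective $G$-scheme $W$, pullback of cycles identifies $M(W/G)$ with $M(W)^G$. Now $(Y\times V)/G$ is a vector bundle over $Y/G\cong\A^1$, and hence is trivial. So the inclusion of the orbit $G=\mathbb F_p\subseteq Y$ induces an isomorphism
$$
T^r=(M(G)\otimes T^V)^G\longrightarrow(M(Y)\otimes T^V)^G .
$$
Under it, the composite becomes the endomorphism $\sum_gg$ of $T^r$. Each $g$ is unipotent, hence homotopic to the identity, so this sum is $p$.

It follows that the reduction of $\omega$ modulo $p$ extends to a map $\varepsilon:(\Phi\otimes T^V)^G\to\Lambda\otimes T^r$. To define $\chi$, precompose with $Q\otimes\theta$, take the adjoint map, compose with $\varepsilon$, and cancel $T^r$. Property (1) holds by construction. By the Yoneda lemma, $\beta\mapsto\chi(\beta\otimes T^V)$ is multiplication by an element of $\mathrm{End}(\Lambda)=\Z/p$. Taking $Q=\Z$ and $\eta=\id$ in (1) shows that this element is $1$.
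\end{proof}

\subsection{The counterexample}
Let $f=z^2-xyz-x^5-y^5$, and let $Z\subseteq\A^3$ be its zero scheme. Let $\widetilde Z$ be the preimage of $Z$ in the blow-up of $\A^3$ along $x=y=0$. The map $\widetilde Z\to Z$ is an isomorphism outside the origin, and its fiber there is a line $D_0\cong\P^1$.

\begin{lemma}\label{lem:surface}
We have $H^2_{Nis}(Z,\Lambda)=0$ and $H^2_{Nis}(\widetilde Z,\Lambda)=\Lambda$. Moreover, there is a complex of smooth schemes augmented to $\widetilde Z$ whose motive $Q\in\DM(k)$ satisfies $H^2_{Nis}(\widetilde Z,\Lambda)\xrightarrow{\cong}\Hom(Q,\Lambda[2])$.
\end{lemma}
\begin{proof}
The identities
$$
10f-2xf_x-2yf_y-5zf_z=-xyz,\qquad xyf_z=2xyz-x^2y^2
$$
show that $xy=0$ at a singular point of $Z$. By symmetry assume $x=0$. Then $f_x=f=0$ gives $yz=0$ and $z^2=y^5$, so $y=z=0$. Thus, in every characteristic, $Z$ is a hypersurface of dimension two with one singular point. It is normal, and $H^2_{Nis}(Z,\Lambda)=0$.

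Define a finite map $\nu:Z'\to\widetilde Z$ as follows. Over the chart $y=xt$, put $z=x^2\zeta$ and let $Z'$ be given by
$$
\zeta(\zeta-t)=x(1+t^5).
$$
Over the other chart use the same formulas with $x$ and $y$ exchanged. The two pieces are glued by $t'=1/t$ and $\zeta'=\zeta/t^2$. The map $\nu$ is an isomorphism outside $D_0$. Along $x=0$, the derivatives of the equation in $t$ and $\zeta$ vanish together only at $t=\zeta=0$, where the derivative in $x$ does not. Hence $Z'$ is smooth.

The preimage of $D_0$ is the union of $D_1=\{\zeta=0\}$ and $D_2=\{\zeta=t\}$. Each maps isomorphically to $D_0$, and they meet in the two points $t=0,\infty$. Let $Q$ be the motive of the complex
$$
D_1\cap D_2\longrightarrow D_1\sqcup D_2\longrightarrow Z'\sqcup D_0
$$
in homological degrees $2,1,0$, whose differentials are the differences of the evident maps. By \eqref{eq:fin}, applied twice, the constant sheaves on its terms give an acyclic resolution of $\Lambda_{\widetilde Z}$. So $H^2_{Nis}(\widetilde Z,\Lambda)$ and $\Hom(Q,\Lambda[2])$ are both the cokernel of the map $\Lambda^2\to\Lambda^2$, $(a,b)\mapsto(a-b,a-b)$.
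\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We have $X^G=Z\times\A^1$, so the vanishing assertions follow from Proposition \ref{prop:phi} and Lemma \ref{lem:surface}.

Let $\pi:\widetilde X\to X$ be the blow-up along $x=y=0$, and put $U=\{x\ne0\}$. Then $\widetilde X$ is a smooth $G$-scheme and $\widetilde X^G=\widetilde Z\times\A^1$. Let $\beta$ be a generator of $H^2_{GNis}(\widetilde X,\Phi)=H^2_{Nis}(\widetilde Z,\Lambda)$. The subset $\{x=0\}$ of $\widetilde Z$ has dimension one, so $\beta$ vanishes on it. By \eqref{eq:fix}, $\beta$ lifts to $H^2_{GNis}(\widetilde X,\Phi_U)$.

Since $G$ is a $p$-group, $V$ contains a fixed vector $v_0\neq0$. The map $(y/x)v_0:U\to V$ extends to a map $\overline g$ from $\widetilde X\subseteq X\times\P^1$ to the line $\P(kv_0\oplus1)\subseteq\P$. Proposition \ref{prop:descent} therefore gives
\begin{equation}\label{eq:gamma}
\gamma\in H^2_{GNis}(X\wedge T^V,\mathcal K),\qquad\pi^*\gamma=\beta\otimes T^V .
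\end{equation}
Its boundary $\partial\gamma$ lies in $H^3_{GNis}(X\wedge T^V,C_*\Z_{tr}(Y\wedge T^V))$. It suffices to show that $\partial\gamma$ is nonzero in $\DM_G$.

If it were zero, then $\gamma=(u\otimes T^V)\circ\eta$ for some $\eta:M(X)\otimes T^V\to T^V[2]$. The underlying class of $\eta$ lies in $H^2_{Nis}(\A^4,\Z)=0$. Restrict along the map $Q\to M(\widetilde X)\to M(X)$ given by $\widetilde Z\times0\subseteq\widetilde X^G$. Lemma \ref{lem:detect}, applied to $Q[-2]$, gives
$$
\beta|_Q=\chi(\beta|_Q\otimes T^V)=\chi(\gamma|_Q)=0 .
$$
This contradicts Lemma \ref{lem:surface}.
\end{proof}

\subsection{Proofs of the main theorems}\label{sub:proofs}
Now let $k$ and $G$ be arbitrary. For a subgroup $H$, any $H$-scheme $W$ is naturally an open and closed $H$-subscheme of $G\times^HW$. Moreover $(G\times^HW)\times W'=G\times^H(W\times W')$ for a $G$-scheme $W'$. By adjunction, the cancellation map for a pair of $H$-schemes or $H$-motives is thus a retract of the cancellation map for the induced pair. When $p=\ch(k)$ divides $|G|$, every failure of injectivity or surjectivity for a subgroup of order $p$ is therefore inherited by $G$.

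\begin{proof}[Proof of Theorem \ref{thm:A}]
If $B$ is tame, then so is every $G$-scheme over it, and (2) follows from Theorems \ref{thm:tame} and \ref{thm:hi}.

Suppose that $B$ is not tame. Then some subgroup of order $p=\ch(k)$ fixes a point $b\in B(\overline k)$. By the remark above we may assume that this subgroup is $G$. Keep the notation of the proof of Theorem \ref{thm:B}. If \eqref{eq:can} were bijective in all degrees for the source $B\times X$ and both targets $Y$ and $\spec k$, then by the five lemma the pullback of $\gamma$ to $B\times X$ would come from $H^2_{GNis}(B\times X,\Phi)$. Pass to $\DM_G$, extend scalars to $\overline k$, and restrict to $b$. Since $H^2_{GNis}(X_{\overline k},\Phi)=0$, we find that $\gamma_{\overline k}=0$. But $\beta|_Q$ is still a generator over $\overline k$, so this contradicts \eqref{eq:gamma} and Lemma \ref{lem:detect}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
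We begin with (2), and may assume that $G=\Z/p$. The functor is not full by Theorem \ref{thm:B}. Let $K$ be the fiber of $M(\widetilde X)\to M(X)$. The class $\beta$ does not come from $H^2_{GNis}(X,\Phi)=0$, so its restriction to $K$ is nonzero. By \eqref{eq:gamma} this restriction is killed by $-\otimes T^V$. Thus the functor is not faithful.

For (1), the category $\DM_G(k,R)$ is compactly generated by the objects $M(X)\otimes R$. Its mapping complexes between them are obtained from the integral ones by $-\otimes^{\mathbf L}R$. So full faithfulness means that $\delta_V(M(Y))(X)\otimes^{\mathbf L}R=0$ for all smooth $G$-schemes $X$ and $Y$. By Theorem \ref{thm:tame} this holds if $\ch(k)$ does not divide $|G|$ or is invertible in $R$. Otherwise $R$ maps to a field $\kappa$ of characteristic $p=\ch(k)$. By (2), some complex $\delta_V(M(Y))(X)$ has nonzero cohomology. This cohomology is $p$-primary torsion, so $p$ is not invertible on it. The complex therefore stays nonzero after $-\otimes^{\mathbf L}\kappa$, and hence after $-\otimes^{\mathbf L}R$.

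For (3), let $\mathbf E\subseteq k[G]$ be the affine hyperplane on which the coordinates sum to $1$. It is an affine bundle over $\spec k$. It is tame, because the coordinates of a point fixed by $H$ sum to a multiple of $|H|$. As noted before Theorem \ref{thm:tame}, affine bundles over tame schemes induce isomorphisms of motives. Hence $-\otimes M(\mathbf E)$ inverts all affine bundles, and $M(\mathbf E)\otimes M(\mathbf E)\cong M(\mathbf E)$. Conversely, each projection $X\times\mathbf E\to X$ is an affine bundle. The localization functor in question is therefore $\underline{\Hom}(M(\mathbf E),-)$, and the morphisms from $M(X)$ to $K$ in the localization are $\Hom(M(X\times\mathbf E),K)$. As $X\times\mathbf E$ is tame, Theorem \ref{thm:tame} completes the proof.
\end{proof}

\end{document}
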